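\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kh}{\widehat K}
\newcommand{\omh}{\widehat\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}[1]{\cdot10^{#1}}

\title{Persistence of the van der Pol cycle under state-dependent delayed
perturbations: proofs without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given that the van der Pol cycle persists, with explicit
error bounds, under state-dependent delayed perturbations. Schauder's theorem
reduces the problem to one scalar inequality, and a few polynomial identities
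give its coefficients in closed form. No approximation of the orbit or of its
variational flow is computed. We obtain persistence on all the parameter ranges
in the two computer-assisted persistence theorems of Gimeno, Lessard, Mireles
James and Yang, and all of their error bounds in sixteen of their twenty cases.
In three other cases we show that the printed bounds are false, and we give
valid ones. In the last case our two derivative bounds are weaker than the
printed ones.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove by hand that the periodic orbit of the van
der Pol equation survives when a small term with a state-dependent delay is
added. As in \cite{GLMY}, we want an explicit range for the size $\ep$ of the
perturbation, and explicit bounds on the change in the orbit and its frequency.

Persistence of a nondegenerate periodic orbit for small $\ep$ is proved in
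\cite{YGL} by the parameterization method. In \cite{GLMY} that proof is turned
into six polynomial inequalities. Their coefficients come from validated
Chebyshev expansions of the orbit and of two variational flows, and take about
three days of interval computation for each value of the damping parameter
$\mu$. Computer-assisted proofs outside the perturbative regime have since been
given in \cite{BBCCL}. We know of no other proof of the quantitative results of
\cite{GLMY}.

Two observations remove the computation. First, for an existence proof the
delayed term can be treated as a bounded forcing. With the forcing as the
unknown, Schauder's theorem needs one inequality and no derivatives of the
perturbation or of the delay. Second, after a polynomial shear the van der Pol
cycle lies in a thin, nearly circular annulus, on which an explicit weight makes
transversal variations decay at a rate close to $\mu$. The only numerical work
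left is to evaluate closed formulas at $\mu=0.1,\dots,1$.

\begin{remark}[What is recovered]\label{rem:scope}
The persistence results of \cite{GLMY} are its Theorems 4.2 and 4.3, which we
call Statements I and II. Each treats ten values of $\mu$.
\begin{itemize}
\item We prove existence and the frequency bound in all twenty cases.
\item We prove all the error bounds of Statement II, and those of Statement I
for $\mu\ge0.5$.
\item Statement I is false for $\mu=0.1,\,0.2,\,0.3$, even with zero delay. We
prove it with corrected constants.
\item For Statement I at $\mu=0.4$ we fall short. We obtain the printed $C^0$
bound, but our bounds on the first and second derivatives exceed the printed
ones by factors of about $3.8$ and $1.23$. We neither prove nor disprove those
two entries.
\end{itemize}
Both statements also assert that the tabulated numbers satisfy the six
inequalities. They do not (Appendix~\ref{app:poly}). Theorem 4.1 of \cite{GLMY}
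validates its Chebyshev data and is not needed here. All references to
\cite{GLMY} are to the arXiv text of November 2021; we have not examined the
journal version.
\end{remark}

\begin{remark}[Origin of the ingredients]
The linear periodic problem with an unknown frequency correction is the one used
in \cite{YGL,GLMY}. Topological fixed point methods are classical for
state-dependent delays \cite{MNP}. Integrating a planar variational equation in
a moving frame goes back to Diliberto \cite{Dil}. Our shear is the one that
turns Wilson's algebraic limit cycle \cite{Wil} into a circle. Polynomial
energies and comparison curves have often been used to locate the van der Pol
cycle \cite{GN,LZ}, and our weight plays the role of a Dulac--Cherkas function
\cite{GG}.
\end{remark}

Section~\ref{sec:form} contains the fixed point argument, in any dimension.
Section~\ref{sec:plane} solves the linear problem in the plane.
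Section~\ref{sec:vdp} states and proves the results for the van der Pol
equation, and Section~\ref{sec:concl} concludes. The counterexample is in
Appendix~\ref{app:counter}.

\section{Formulation of the Problem and a Single Inequality}\label{sec:form}

Let $\gamma$ be a solution of period $T$ of a smooth equation $\dot z=f(z)$ in
$\R^d$, with orbit $\Gamma$. Put $K_0(\theta)=\gamma(T\theta)$ and
$\omega_0=1/T$. For $\ep\ge0$ we look for a solution of
\begin{equation}\label{sdde}
\dot z(t)=f(z(t))+\ep P\big(z(t-r(z(t)))\big)
\end{equation}
of the form $z(t)=(K_0+\kh)((\omega_0+\omh)t)$, where $\kh$ has period $1$. The
delay $r$ may have either sign. We write $|\cdot|$ for the Euclidean norm and
its operator norm, $\|\cdot\|$ for the supremum norm, and $\av{\cdot}$ for the
mean over a period. Without an argument, $f$ means $f(\gamma(t))$. Set
\[
A=Df(\gamma),\qquad N=f(\gamma+v)-f-Av .
\]
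Let $Z=\gamma+v$, where $v$ has period $T$. Then $z(t)=Z(t/(1+\tau))$ solves
\eqref{sdde} if and only if
\begin{gather}
v'=Av+\tau f+h,\label{lin}\\
h=\tau Av+(1+\tau)(N+g),\qquad
g(t)=\ep P\Big(Z\Big(t-\frac{r(Z(t))}{1+\tau}\Big)\Big).\label{nonlin}
\end{gather}
In that case
\begin{equation}\label{back}
\kh(\theta)=v(T\theta),\qquad \omh=-\frac{\tau}{(1+\tau)T}.
\end{equation}
Suppose that a linear map assigns to each continuous $T$-periodic $h$ a number
$\tau$ and a $T$-periodic solution $v$ of \eqref{lin}, with
\begin{equation}\label{C}
|\tau|\le C_\tau\|h\|,\qquad \|v\|\le C_0\|h\|,\qquad \|Av\|\le C_1\|h\|.
\end{equation}

\begin{theorem}\label{thm:fix}
Let $\eta>0$ satisfy $C_\tau\eta<1$. Assume that $|N|\le c|v|^2$ for
$|v|\le C_0\eta$, and that $P$ and $r$ are continuous, with $|P|\le1$, on the
closed $C_0\eta$-neighborhood of $\Gamma$. If
\begin{equation}\label{ineq}
(1+C_\tau\eta)(\ep+cC_0^2\eta^2)+C_\tau C_1\eta^2\le\eta,
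\end{equation}
then \eqref{lin}--\eqref{nonlin} has a solution satisfying \eqref{C} and
$\|h\|\le\eta$.
\end{theorem}

\begin{proof}
The linear map sends the ball $\|h\|\le\eta$ continuously into the set of pairs
$(\tau,v)$ with
\[
|\tau|\le C_\tau\eta,\qquad \|v\|\le C_0\eta,\qquad
\operatorname{Lip}v\le(C_1+C_\tau\|f\|+1)\eta .
\]
This set is compact in the supremum norm by the Arzel\`a--Ascoli theorem. On it,
the right side of \eqref{nonlin} depends continuously on $(\tau,v)$, because
$f$, $P$ and $r$ are uniformly continuous on the neighborhood. By \eqref{ineq}
that right side has norm at most $\eta$. The composition is therefore a
continuous map of a closed ball into a compact subset of itself, and Schauder's
theorem gives a fixed point.
\end{proof}

\section{The Linear Problem in the Plane}\label{sec:plane}

Let $d=2$, write $v\wedge\tilde v=v_1\tilde v_2-v_2\tilde v_1$, and put
$\delta=\operatorname{tr}A$. Choose a vector $n(t)$ and a weight $V(t)>0$, both
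$C^1$ and $T$-periodic, and define
\[
W=f\wedge n,\qquad \chi=n\wedge(n'-An),\qquad \kappa=2V'/V-\delta .
\]

\begin{lemma}\label{lem:lin}
Assume that $W>0$, $\kappa\ge\kappa_0>0$, $|f|\le kV^2$, and that the matrix
with columns $f,n$ has norm at most $F$. Assume also that
\[
m=\frac{|n|}{W}+\frac{k}{\kappa_0}\,\frac{|\chi|V^2}{W^2}
\]
has period $T/2$. Then \eqref{lin} has a periodic solution, linear in $h$, with
$v=\alpha f+\sigma n$ and
\[
|\tau|\le\av m\|h\|,\qquad \sqrt{\alpha^2+\sigma^2}\le\Lambda\|h\|,\qquad
\|v\|\le F\Lambda\|h\|,
\]
whenever $\Lambda^2\ge(T\av m/4)^2+(k\|V^2/W\|/\kappa_0)^2$. For a given $h$,
all periodic solutions of \eqref{lin} have the same $\tau$ and $\sigma$.
\end{lemma}

\begin{proof}
Put $w=f\wedge v=\sigma W$. Since $f'=Af$, we have
$f\wedge(v'-Av)=w'-\delta w$. Taking the wedge product of \eqref{lin} with $f$
and with $n$ gives the equivalent system
\begin{equation}\label{split}
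\Big(\frac w{V^2}\Big)'=-\kappa\frac w{V^2}+\frac{f\wedge h}{V^2},\qquad
\alpha'=\tau+q,\qquad\text{where } q=\frac{h\wedge n+\chi\sigma}{W}.
\end{equation}
The first equation has exactly one periodic solution. Evaluating at its extrema
gives $|w|/V^2\le k\|h\|/\kappa_0$. This bounds $\sigma$ and shows that
$|q|\le m\|h\|$.

The second equation forces $\tau=-\av q$, and is then solved by
\[
\alpha(t)=\int_0^T\Big(\frac12-\frac\zeta T\Big)q(t-\zeta)\,d\zeta .
\]
The absolute values of the kernel at $\zeta$ and $\zeta+T/2$ add up to $1/2$. As
$m$ has period $T/2$, it follows that $|\alpha|\le T\av m\|h\|/4$.
\end{proof}

\section{The Van der Pol Example}\label{sec:vdp}

From now on $z=(x,y)$, $0<\mu\le1$, and
\[
f(x,y)=\big(y,\ \mu(1-x^2)y-x\big).
\]
By Li\'enard's theorem this field has exactly one periodic orbit
\cite[\S3.8]{Per}. Let $T$ be its least period. Since $f$ is odd,
$\gamma(t+T/2)=-\gamma(t)$.

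\subsection{Results}

\begin{theorem}\label{thm:main}
Take $\mu,\ep_*,b_0,b_1,b_2$ from a row of Table~\ref{tab:main}, and let
$0\le\ep\le\ep_*$. Let $P$ and $r$ be continuous on the closed
$b_0\ep$-neighborhood of $\Gamma$, with $\|P\|\le1$ there. Then \eqref{sdde} has
a periodic solution with
\[
|\omh|\le1.7\,\ep,\qquad \|\kh\|\le b_0\ep,\qquad \|D\kh\|\le b_1\ep .
\]
If $P$ and $r$ are $C^1$, then $\kh$ is $C^2$ and
\[
\|D^2\kh\|\le
\begin{cases}
b_2\ep&\text{if }\|DP\|\le1\text{ and }\|Dr\|\le1,\\
\big(b_2+400\|DP\|(1+7\|Dr\|)\big)\ep&\text{in general.}
\end{cases}
\]
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c||cccc||cccc}
$\mu$&$\ep_*$&$b_0$&$b_1$&$b_2$&$\ep_0$&$\beta_0/\ep_0$&$\beta_1/\ep_0$&$\beta_2/\ep_0$\\\hline\hline
0.1&$2.1\E{-3}$&16.2&199&2440&$2.05\E{-3}$&6.74&9.44&1630\\
0.2&$2.1\E{-3}$&11.2&178&2980&$1.86\E{-3}$&6.72&13.0&1800\\
0.3&$1.5\E{-3}$&10.7&214&4360&$1.20\E{-3}$&8.36&23.8&2810\\
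0.4&$6.5\E{-4}$&11.1&271&6430&$6.43\E{-4}$&11.5&71.5&5240\\
0.5&$3.2\E{-4}$&13.4&346&10800&$3.11\E{-4}$&16.8&348&11000\\
0.6&$1.6\E{-4}$&17.6&618&19100&$1.40\E{-4}$&25.1&2020&25600\\
0.7&$7.0\E{-5}$&24.7&1030&36200&$5.83\E{-5}$&38.6&7740&66000\\
0.8&$2.5\E{-5}$&37.5&1850&73900&$7.00\E{-6}$&114&66400&$5.6\E5$\\
0.9&$7.5\E{-6}$&63.8&3740&170000&$2.37\E{-7}$&784&$1.7\E6$&$1.6\E7$\\
1.0&$1.5\E{-6}$&131&9160&476000&$9.80\E{-9}$&4170&$3.6\E7$&$4.0\E8$
\end{tabular}
\caption{Left: the constants of Theorem~\ref{thm:main}. Right: the constants of
Statement I, from \cite[Table 2]{GLMY}, with $\ep_0$ rounded up and the
quotients rounded down.}\label{tab:main}
\end{table}

The two statements of \cite{GLMY} normalize $\|P\|\le1$, and take norms within
distance $2\beta_0$ of $\Gamma$. Statement I assumes
$\|DP\|,\|r\|,\|Dr\|\le1$ and takes its constants from \cite[Table 2]{GLMY}.
Statement II assumes $\|DP\|\le c_{DP}$, $\|r\|\le c_r$, $\|Dr\|\le c_{Dr}$ and
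takes them from \cite[Tables 3 and 4]{GLMY}. Both conclude that for
$\ep\le\ep_0$ there is a $C^{1+\mathrm{Lip}}$ periodic solution with
\begin{equation}\label{concl}
|\omh|\le a,\qquad\|\kh\|\le\beta_0,\qquad\|D\kh\|\le\beta_1,\qquad
\operatorname{Lip}D\kh\le\beta_2 .
\end{equation}

\begin{theorem}\label{thm:compare}
The conclusion \eqref{concl} holds in Statement II for all ten values of $\mu$,
and in Statement I for $\mu\ge0.5$. In Statement I with $\mu\le0.4$ it holds,
with the printed $\ep_0$ and $a$, once each $\beta_i$ is replaced throughout by
$b_i\ep_0$. For $\mu=0.4$ the printed $\beta_0$ may be kept.
\end{theorem}

\begin{theorem}\label{thm:false}
There is a smooth $P$, with $\|P\|,\|DP\|\le1$ on $\R^2$, for which the
following holds. If $r=0$, $\mu\in\{0.1,0.2,0.3\}$ and $\ep=\ep_0$, then no
periodic solution of \eqref{sdde} satisfies \eqref{concl} with the constants of
Statement I.
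\end{theorem}

\subsection{Enclosure of the Unperturbed Orbit}

Put $u=x^2$, so that $\delta=\mu(1-u)$, and define
\begin{equation}\label{defs}
p=\frac{\mu x(4-u)}4,\qquad s=y-p,\qquad R=u+s^2,\qquad
H=R+\frac{\mu^2u^2(6-u)}{48}.
\end{equation}
We also use $S=R-p^2=u+y^2-2py$. Then $S=H-\mu^2G$, where
\[
G=\frac{u^2(6-u)}{48}+\frac{u(4-u)^2}{16}=\frac56-\frac{(u-2)^2(5-u)}{24}.
\]
In particular $0\le G\le5/6$ for $u\le5$. Along solutions,
\begin{equation}\label{Hdot}
s'=-x-\frac{\mu uy}4,\qquad R'=\frac{\mu u}2(4-u-ys),\qquad
H'=\frac{\mu u}2(4-S).
\end{equation}
Set
\[
H_+=4+\frac{5\mu^2}6,\qquad U=4+\frac{\mu^2}6,\qquad
T_+=\frac{2\pi}{\sqrt{(1-\mu^4/20)^2-\mu^2/4}} .
\]

\begin{lemma}\label{lem:orbit}
On $\Gamma$ we have $4\le H\le H_+$ and $u\le U$, and $S\le U$ wherever $u\ge1$.
Moreover $2\pi\le T\le T_+$, $\av u=\av{y^2}=\av S/2$, and $\av{u^2}=3\av u$.
\end{lemma}

\begin{proof}
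The set $\{u\le5,\ 4\le H\le H_+\}$ is compact, and misses both the origin and
the lines $u=5$. By \eqref{Hdot}, while $u\le5$ each of $X=H-4$ and $X=H_+-H$
satisfies $X'\ge-\mu uX/2$. So the set is positively invariant. It has no
equilibrium, so by the Poincar\'e--Bendixson theorem it contains a periodic
orbit, which must be $\Gamma$. For $1\le u\le5$ we have $G\ge2/3$, hence
$S\le U$. Where $u$ is largest on $\Gamma$ we have $y=0$, so $u=S>1$ and
therefore $u\le U$.

Every product of $y$ with a polynomial in $x$ has mean zero. Averaging the
identities
\[
y'=\delta y-x,\qquad (xy)'=y^2-u+\delta xy,\qquad
\big(u+(y-\mu x+\mu x^3/3)^2\big)'=2\mu(u-u^2/3)
\]
gives $\av x=0$ and the stated means. As $\av{x^2}=\av{x'^2}$, Wirtinger's
inequality gives $T\ge2\pi$.

Finally write $(x,s)=\sqrt R\,(\cos\varphi,-\sin\varphi)$. Then
\[
\varphi'=1-\frac\mu2\sin2\varphi+\frac{\mu^2u^2(4-u)}{16R}
\ge1-\frac{\mu^4}{20}-\frac\mu2\sin2\varphi>0 .
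\]
The curve is simple, so $\varphi$ increases by $2\pi$ in one period. Integrating
$d\varphi/\varphi'$ gives $T\le T_+$.
\end{proof}

All later estimates are on $\Gamma$. Let $\rho=|\gamma|$ and $\Pi=H_+/2+\mu$.
From $R\le H$, $|p|\le0.77\mu$ and $|xp|\le\mu$ we get
\begin{equation}\label{easy}
|xs|\le H/2,\qquad |xy|\le\Pi<3.5,\qquad \rho\le\sqrt{H_+}+0.77\mu\le2+\mu .
\end{equation}
Next multiply $y^2=4-u+(S-4)+\mu(4-u)xy/2$ by $(u-1)^2$. Since
$(u-1)^2|4-u|\le4$ and $(u-1)^2(S-4)\le2\mu^2$, we obtain
\begin{equation}\label{dy}
(u-1)^2y^2\le(u-1)^2(4-u)+9\mu,\qquad |\delta y|\le\Delta:=\mu\sqrt{4+9\mu}.
\end{equation}

\subsection{Computation of the Bounds}

We apply Lemma~\ref{lem:lin} with
\[
n=(x,\ y-\mu x^3/2),\qquad V=H+\mu xs .
\]
The vector $n$ is the radial field of the coordinates $(x,s)$. Direct
calculation gives $n'-An=\frac{\mu u}2(x,\,y+\delta x)$ and, with
$Q=\mu^2u^2(u-3)/24$,
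\begin{equation}\label{ident}
\begin{gathered}
W=S+\mu xy=V-Q,\qquad \chi=\frac{\mu^2u^2(2-u)}4,\\
V'=\mu\Big(1-\frac u2\Big)W,\qquad \kappa=\mu\Big(1+\frac{(u-2)Q}V\Big).
\end{gathered}
\end{equation}
For the formula for $V'$, use \eqref{Hdot} and $ys=S-u+py$. The function $m$ is
even in $(x,y)$, so it has period $T/2$. Put
\[
V_-=4-2\mu,\quad V_+=\Big(1+\frac\mu2\Big)H_+,\quad
Q_+=\frac{\mu^2U^2(U-3)}{24},\quad W_-=V_--Q_+ .
\]
Then $V_-\le V\le V_+$, $-\mu^2/6\le Q\le Q_+<1$ and $W\ge W_->0$. Also
$(u-2)Q\ge-3\mu^2/32$ and $V\ge2$, so we may take $\kappa_0=\mu(1-\mu^2/20)$.

\subsubsection{Bounds on the Frame}

\begin{lemma}\label{lem:frame}
The hypotheses of Lemma~\ref{lem:lin} hold with $k=2/V_-^2$ and
\[
F=\frac e2+\sqrt{V_++\frac{\mu^2}6+\frac{e^2}4},\qquad\text{where }
e=\mu\sqrt{16+10\mu}.
\]
\end{lemma}

\begin{proof}
The singular values of the matrix $(f\ n)$ have product $W\le V_++\mu^2/6$. By
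\eqref{dy}, the square of their difference is
\[
|f|^2+|n|^2-2W=\delta^2y^2+\frac{\mu^2u^3}4
\le\mu^2\Big(16+(u-4)\big(3+3u-\tfrac34u^2\big)+9\mu\Big)\le e^2 .
\]
This gives $F$.

Let $\vartheta=V/V_-$, so that $\vartheta\ge H/4\ge1$. We must show that
\[
|f|^2=S+\tfrac32\mu x^3y+\delta^2y^2
\]
is at most $4\vartheta^4$. Recall that $S\le H$ and $\delta^2y^2\le13\mu^2$.

\emph{Case $xy\ge0$.} Put $\xi=\mu xy\in[0,3.5\mu]$. Then
$|f|^2\le H+6.25\xi+13\mu^2$. From $V\ge H+\xi-\mu^2$ we get
$\vartheta\ge(1+\mu/2)(H+\xi)/4$, and so
\[
4\vartheta^4\ge H+4\xi+(8\mu+6\mu^2)(1+\xi).
\]
It remains to see that $2.25\xi+13\mu^2\le(8\mu+6\mu^2)(1+\xi)$. Both sides are
affine in $\xi$, and the inequality holds at $\xi=0$ and at $\xi=3.5\mu$.

\emph{Case $xy<0$, $u\ge1$.} Since $u-1\le0.39|x|^3$, we have
$\delta^2y^2\le0.39\sqrt{13}\,\mu|x^3y|\le\frac32\mu|x^3y|$. Hence
$|f|^2\le H\le4\vartheta^4$.

\emph{Case $xy<0$, $u\le1$.} Here $xs\le xy<0$, so $y^2\le s^2\le H$ and
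$|f|^2\le H(1+\delta^2)$. Moreover
\[
|xs|\le\sqrt{u(H-u)}\le\frac H2\sqrt{1-(1-u)^2}\le\frac H2-\frac H4(1-u)^2 .
\]
Thus $\vartheta\ge\frac H4(1+\delta^2/4)$, and $4\vartheta^4\ge H(1+\delta^2)$.
\end{proof}

By Lemma~\ref{lem:orbit}, $\av{u^2}\le3H_+/2$. Consequently
\[
\av{|n|^2}=\av S+\frac{\mu^2\av{u^3}}4\le H_+\Big(1+\frac{3\mu^2U}8\Big),\qquad
\av{|\chi|}\le\frac{3\mu^2(U-2)H_+}8 .
\]
From $W\ge V-Q_+$ and $V\ge2Q_+$ we get $V/W\le V_-/W_-$ and
$V^2/W\le V_+^2/(V_+-Q_+)$. Lemma~\ref{lem:lin} now gives the first two bounds
of \eqref{C}, with
\begin{equation}\label{consts}
\begin{gathered}
C_\tau=\frac{\sqrt{H_+(1+3\mu^2U/8)}}{W_-}+\frac{3\mu^2(U-2)H_+}{4\kappa_0W_-^2},
\qquad C_0=F\Lambda,\\
\Lambda^2=\Big(\frac{T_+C_\tau}4\Big)^2
+\Big(\frac{2V_+^2}{\kappa_0V_-^2(V_+-Q_+)}\Big)^2 .
\end{gathered}
\end{equation}

\subsubsection{Bounds on the Derivatives of the Vector Field}

With $J=1+2\mu xy$,
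\[
A=\begin{pmatrix}0&1\\-J&\delta\end{pmatrix},\qquad
B:=A'+A^2=\begin{pmatrix}-J&\delta\\
-\mu(1-3u+2y^2+4\delta xy)&\ \delta^2-1-4\mu xy\end{pmatrix}.
\]
Since $p^2\le\mu^2u$, we have
$2y^2\le(2+\mu^2)s^2+(2+4/\mu^2)p^2\le(2+\mu^2)H_++3u$. Put $J_+=1+2\mu\Pi$ and
$\delta_+=\mu(U-1)$. Bounding each entry by \eqref{easy} and \eqref{dy} gives
$|A|\le L$ and $|B|\le M$, where
\begin{align*}
L^2&=1+J_+^2+\delta_+^2,\\
M^2&=J_+^2+\delta_+^2+\big(\max\{1,\delta_+^2-1\}+4\mu\Pi\big)^2\\
&\qquad+\mu^2\big(\max\{3U-1,\ 1+(2+\mu^2)H_+\}+4\sqrt U\Delta\big)^2 .
\end{align*}
Table~\ref{tab:consts} lists the values of these formulas.

\begin{table}[ht]
\centering\small
\begin{tabular}{c||*{10}c}
$\mu$&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1.0\\\hline\hline
$T_+$&6.30&6.32&6.36&6.43&6.52&6.64&6.81&7.03&7.34&7.78\\
$F$&2.27&2.58&2.92&3.30&3.72&4.17&4.66&5.17&5.72&6.29\\
$C_\tau$&0.58&0.68&0.82&1.00&1.27&1.65&2.24&3.22&5.05&9.24\\
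$C_0$&13.5&9.3&8.9&9.8&11.9&15.6&21.9&33.3&56.7&116\\
$L$&1.77&2.22&2.76&3.37&4.04&4.79&5.60&6.49&7.46&8.51\\
$M$&2.68&4.53&6.93&9.92&13.8&18.6&24.8&32.2&40.9&51.1
\end{tabular}
\caption{Each entry is the exact value of its formula, rounded up.}
\label{tab:consts}
\end{table}

We take $C_1=LC_0$, except at $\mu=1/2$, where we take $C_1=41.4$. To justify
this value, let $\|h\|=1$. At $\mu=1/2$ we have $\Lambda<3.2$, so
$|v_1|=|\alpha y+\sigma x|\le\rho\Lambda\le8$, while $|v_2|\le11.9$. Now
\[
(Av)_2=-(1+xp)v_1+\tfrac12(1-R/2)v_2-\big[xs\,v_1+\tfrac12(u-R/2)v_2\big],
\]
and $(xs)^2+(u-R/2)^2=R^2/4$. Hence
$|(Av)_2|\le12+6.6+2.105\sqrt{8^2+5.95^2}<39.6$. As $(Av)_1=v_2$, we get
$|Av|<41.4$.

Finally, the matrix
$\Sigma(z)=\left(\begin{smallmatrix}z_2&z_1\\z_1&0\end{smallmatrix}\right)$ has
norm at most $2|z|/\sqrt3$. We have $N_1=0$ and
\[
N_2=-\mu\,v\cdot\Sigma(\gamma+v/3)v,\qquad
N_2'=-\mu\,v\cdot\Sigma(f)v-2\mu\,v'\cdot\Sigma(\gamma+v/2)v .
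\]
So for $|v|\le0.1$, with $c=1.2\mu(2+\mu)$,
\begin{equation}\label{N}
|N|\le c|v|^2,\qquad |N'|\le1.2\mu F|v|^2+2c|v||v'| .
\end{equation}

\subsection{Solving the Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\ep>0$. Take $\eta=\lambda\ep$, with $\lambda=1.2$ for
$\mu\le0.3$ and $\lambda=1.125$ otherwise. Then $C_\tau\eta\le0.002$ and
$C_0\eta\le0.035$. The left side of \eqref{ineq}, divided by $\ep$, increases
with $\ep$. By Table~\ref{tab:consts}, its value at $\ep_*$ is below $1.19$ for
$\mu\le0.3$ and below $1.122$ otherwise. So Theorem~\ref{thm:fix} applies, and
\eqref{lin} and \eqref{back} give
\[
|\omh|\le\frac{\lambda C_\tau\ep}{2\pi\cdot0.998},\qquad
\|\kh\|\le\lambda C_0\ep,\qquad \|D\kh\|\le T_+\lambda(C_1+FC_\tau+1)\ep .
\]
Evaluating these gives $1.7\ep$, $b_0\ep$ and $b_1\ep$ as upper bounds.

If $P$ and $r$ are $C^1$, then so is $g$. Differentiating
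$v'=\tau f+(1+\tau)(Av+N+g)$ gives
\[
v''=\tau Af+(1+\tau)(Bv+\tau Af+Ah+N'+g').
\]
In every row, $\|v'\|\le\lambda(C_1+FC_\tau+1)\ep\le0.07$, and \eqref{N} gives
$\|N'\|\le2\ep$. With $F_1=F+0.1$, the chain rule gives
$\|g'\|\le\ep F_1\|DP\|(1+F_1\|Dr\|)$. Hence
\[
\|D^2\kh\|\le1.002\,T_+^2\Big(\lambda MC_0+\lambda L(2FC_\tau+1)+2
+F_1\|DP\|(1+F_1\|Dr\|)\Big)\ep .
\]
The constant $b_2$ is this coefficient at $\|DP\|=\|Dr\|=1$, rounded up. The
general bound follows from $F_1<7$ and $1.002\,T_+^2F_1<400$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
In Statement I, every row has $\ep_0\le\ep_*$ and $a\ge1.9\ep_0$. The remaining
claims follow by comparing the two halves of Table~\ref{tab:main}.

In Statement II, every row satisfies
\begin{gather*}
\ep_0\le5.3\E{-7},\qquad \ep_0c_{DP}\le6.3\E{-6},\qquad
\ep_0c_{DP}c_{Dr}\le6.2\E{-4},\\
a\ge82\ep_0,\qquad\beta_0\ge16000\ep_0,\qquad\beta_1\ge0.36,\qquad\beta_2\ge3.7 .
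\end{gather*}
Theorem~\ref{thm:main} gives $|\omh|\le1.7\ep_0$, $\|\kh\|\le131\ep_0$,
$\|D\kh\|<0.005$ and $\|D^2\kh\|<2$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The persistence proof rests on the inequality \eqref{ineq} and the identities
\eqref{Hdot} and \eqref{ident}. It uses no bound on the size of the delay, and
existence needs only continuity of $P$ and $r$. The formulas \eqref{consts} hold
for every $0<\mu\le1$, so they also give explicit ranges of $\ep$ between the
tabulated values.

Theorem~\ref{thm:fix} applies to any equation for which bounds \eqref{C} are
known, but our way of finding them is particular to the van der Pol equation.
Schauder's theorem also gives no local uniqueness, which Statements I and II do
not assert.

\appendix
\section{The Counterexample}\label{app:counter}

We prove Theorem~\ref{thm:false}. Let $P(z)=\psi(|z|)z/|z|$, where $\psi$ is
smooth and concave, $\psi(t)=2t/3$ near $0$, and $\psi(t)=1$ for $t\ge1.6$. Then
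$|P|\le1$ and $|DP|\le2/3$. For $\mu\le0.3$, formula \eqref{defs} and the
estimates of Section~\ref{sec:vdp} give
\[
1.7\le\rho\le2.25,\quad 3.925\le S\le4.075,\quad 3.4\le V\le4.687,\quad
Q\le0.062,\quad\kappa\le1.04\mu .
\]

Suppose that a solution satisfies \eqref{concl}, with $r=0$ and $\ep=\ep_0$. Put
$v(t)=\kh(t/T)$ and, in this appendix, $\tau=-T\omh$. Then \eqref{lin} holds
with
\[
h=\ep P(\gamma+v)+N+\tau v'.
\]
In each of the three rows, $cβ_0^2\le0.0693\ep$ and $a\beta_1\le0.07\ep$. Thus
$\|h\|\le1.14\ep$, and Lemma~\ref{lem:lin} gives $|\tau|\le\ep$. It follows that
\begin{equation}\label{herr}
|h-\ep\gamma/\rho|\le c\beta_0^2+\tfrac23\ep\beta_0+\ep\beta_1/(2\pi)\le0.081\ep .
\end{equation}

\subsection{The normal displacement}

We claim that $f\wedge\gamma=W+\mu x^3y/2$ is at least $0.0935\rho V^2$. If
$xy\ge0$, then
\[
\frac{f\wedge\gamma}{\rho V^2}\ge\frac{V-0.062}{2.25\,V^2}
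\ge\frac{4.625}{2.25\cdot4.687^2}>0.0935 .
\]
If $xy\le0$, then $3.3\le W\le4.075$ and $\rho^2=S+\mu(4-u)xy/2\le2.03^2$. Also
$-x^3y\le\frac{3\sqrt3}{16}R^2-x^3p\le5.42$. Hence
\[
\frac{f\wedge\gamma}{\rho V^2}\ge\frac{W-0.82}{2.03\,(W+0.062)^2}
\ge\frac{3.255}{2.03\cdot4.137^2}>0.0935 .
\]
By \eqref{herr} and Lemma~\ref{lem:frame},
$f\wedge h/V^2\ge(0.0935-0.081\cdot2/3.4^2)\ep>0.0794\ep$. Evaluating
\eqref{split} at a minimum of $w/V^2$ now gives
\begin{equation}\label{wlow}
w=f\wedge v\ge0.076\,\ep V^2/\mu .
\end{equation}

\subsection{The cases $\mu=0.1$ and $\mu=0.2$}

Here $V\ge3.6$, so $w\ge4.92\ep$. Integration by parts gives
$\av w=-\av{\gamma\wedge v'}\le2.25\|v'\|$. Therefore
$\|D\kh\|\ge2\pi\|v'\|>13.7\ep$, whereas $\beta_1<13.1\ep$.

\subsection{The case $\mu=0.3$}

We first show that $\tau>0$. We have $\gamma\wedge n=-\mu u^2/2$,
$\av{u^2}\ge5.88$, $W\le4.71$, $\av{|n|/W}\le0.645$ and $\chi\le0.027$. Also
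$0<\sigma/W\le2\|h\|/(\kappa_0W_-^2)\le0.65\ep$, by \eqref{herr}. So
\[
\frac\tau\ep=-\frac{\av q}\ep\ge
\frac{0.15\cdot5.88}{2.25\cdot4.71}-0.081\cdot0.645-0.027\cdot0.65>0 .
\]

The maximum of $u$ on $\Gamma$ is a value of $S$, so it exceeds $3$. Thus
$\Gamma$ has a point with $x=\sqrt3$ and $y>0$. There $s^2=H-3-9\mu^2/16$ and
$p=\mu\sqrt3/4$, which gives
\[
1.104\le y\le1.143,\qquad V\ge4.5,\qquad J\ge2.147,\qquad\rho\ge2 .
\]
By \eqref{wlow}, $w\ge5.13\ep$ at this point. The two components of $f'=Af$ are
\[
-\sqrt3-0.6y\in[-2.418,-2.394],\qquad
0.6\sqrt3(1-y^2)-0.64y\in[-1.05,-0.93].
\]
Hence $|f'|\le2.64$, $f'\wedge f>0$ and $f'\wedge\gamma/\rho\ge-0.58$. Since
$Af\wedge Av=Jw$, equations \eqref{lin} and \eqref{herr} give
\[
f'\wedge v'=Jw+\tau f'\wedge f+f'\wedge h
\ge(2.147\cdot5.13-0.58-0.081\cdot2.64)\ep>10.2\ep .
\]
Therefore $\|D\kh\|\ge2\pi\cdot10.2\ep/2.64>24.2\ep$, whereas
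$\beta_1<23.9\ep$. This completes the proof.\qed

\section{The Tabulated Constants and the Polynomial Inequalities}\label{app:poly}

The inequality $P_0\le\beta_0$ of \cite[Section 2.1]{GLMY} implies
\[
\beta_0\ge C_{1,2}\|DK_0\|a/\omega_0=C_{1,2}T^2\|f\|\,a,
\]
where $C_{1,2}$ bounds the forward variational flow within one period. That flow
transports $f$, and $|f|$ has period $T/2$. Hence
$C_{1,2}\ge\|f\|/\min|f|\ge1$.

At $x=0$ we have $|f|\ge\sqrt H\ge2$, so the inequality requires
$\beta_0/a\ge8\pi^2>78$. Every row of \cite[Tables 2 and 3]{GLMY} with
$\mu\le0.9$ has $\beta_0/a<65$.

For $\mu=1$, the point of $\Gamma$ with $x=\sqrt3$ and $y>0$ has $y>1.09$, so
$|f|>4$ there. At $y=0$ we have $|f|=|x|<2.05$. The inequality then requires
$\beta_0/a>300$, and both printed quotients are below $222$.

\end{document}
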